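\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\am}{\mathrm{a}_{m}}

\title{A real-variable proof of the uniform asymptotic expansion\\ for the zeros of Bessel functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Dunster's explicit form of Olver's expansion for the positive zeros $j_{\nu,m}$ of the Bessel function $J_\nu$. The truncated series for the zeros is itself used as a change of variable in Bessel's equation, and the zeros are then located by integrating one Pr\"ufer angle from infinity. No large-order approximation of a Bessel function is used. The remainder after $N$ terms is shown to be $O((\nu+m)^{1-2N})$ when either or both of $\nu$ and $m$ are large.
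\end{abstract}

\section{Introduction}\label{sec1}

This paper concerns the positive zeros $j_{\nu,1}<j_{\nu,2}<\cdots$ of $J_\nu$, where $\nu>0$. We prove their uniform asymptotic expansion to all orders, solving Bessel's equation only on the real half-line beyond its turning point.

The oldest approximation is McMahon's \cite[Eq.~10.21.19]{DLMF}, whose leading term gives, for each fixed $\nu$,
\begin{equation}\label{mcmahon}
j_{\nu,m}=\left(m+\tfrac12\nu-\tfrac14\right)\pi+o(1)\qquad(m\to\infty).
\end{equation}
For fixed $m$ and large $\nu$ there is instead a series in powers of $\nu^{-2/3}$ \cite[Eq.~10.21.32]{DLMF}. It involves the zeros $0>\mathrm a_1>\mathrm a_2>\cdots$ of the Airy function $\Ai$.

Olver \cite[\S7]{Olver} united the two regimes in an expansion
\begin{equation}\label{expansion}
j_{\nu,m}\sim\nu\sum_{s=0}^\infty\frac{z_{m,s}}{\nu^{2s}}\qquad(\nu\to\infty),
\end{equation}
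which is uniform for $m=1,2,3,\ldots$. To describe its first term, define $\tau\ge0$ and $\zeta\le0$ for $z\ge1$ by
\begin{equation}\label{tau}
\tau(z)=\tfrac23\{-\zeta(z)\}^{3/2}=\int_1^z\frac{(t^2-1)^{1/2}}{t}\,dt=(z^2-1)^{1/2}-\operatorname{arcsec}z.
\end{equation}
Then $z_{m,0}$ is the unique root in $(1,\infty)$ of
\begin{equation}\label{zm0}
\zeta(z_{m,0})=\nu^{-2/3}\am .
\end{equation}

Dunster \cite[Thm.~3.1]{Dunster} proved \eqref{expansion} with explicit recursions for all the coefficients, and this is the theorem that we reprove. His argument starts from Liouville--Green expansions of three solutions in the complex plane, with the connection coefficients and error bounds of \cite{DGS}. From these solutions he defines implicitly the argument $\mathcal Z$ of a single Airy function, in the manner of Cherry \cite{Cherry}. He expands $\mathcal Z$ sector by sector, carries the expansion into the turning point by a separate theorem, and reverts it. In the sequel \cite{DunsterBounds} he obtains sharp numerical bounds for the three-term approximation, using an integral equation and a number of inequalities verified by computation.

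Our proof has two parts. In Section~\ref{sec2} we show that the series in \eqref{expansion}, viewed as a function of $z_{m,0}$, formally transforms Bessel's equation into a form of Airy's equation. This one identity shows both that the coefficients are regular at the turning point and that truncation leaves a small residual. In Section~\ref{sec3} a first-order equation for a Pr\"ufer angle converts the residual into an error bound for each zero, with the correct index. The function $\mathcal Z$ never has to be constructed, and no asymptotic series has to be reverted. Apart from its differential equation, the only fact about $J_\nu$ that we use is the fixed-order limit \eqref{mcmahon}.

The tools are classical. Formal transformations to Airy's equation go back to Cherry. Their relation to the odd part of a Riccati series, and their regularity at a turning point, are familiar in exact WKB analysis \cite[Chap.~2]{KT}. Chow and Bremer \cite{CB} construct such transformations and estimate their residuals on compact intervals. The angle is Pr\"ufer's \cite{Pruefer}. Comparison of Bessel zeros starting from infinity is found in Hethcote \cite{Hethcote} and, for phase functions, in Filonov, Levitin, Polterovich and Sher \cite{FLPS}. What we add is the use of the series for the zeros as the change of variable, together with an estimate that covers all $\nu$ and $m$ at once. We do not compute numerical error constants, nor do we treat the other topics of \cite{Dunster}, namely general turning point problems, complex zeros and zeros of derivatives.

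\section{Transformation of Bessel's equation}\label{sec2}

For $z>1$ let $\beta=-i(z^2-1)^{-1/2}$, $\xi=-i\tau$ and $f=(1-z^2)/z^2$. Thus $\beta$ and $\xi$ are corresponding branches of the usual variables $(1-z^2)^{-1/2}$ and $\frac23\zeta^{3/2}$, and
\begin{equation}\label{basic}
\xi'=-\frac1{z\beta},\qquad \beta'=z\beta^3,\qquad \xi^2=\tfrac49\zeta^3,\qquad \xi'^2=\zeta\zeta'^2=f .
\end{equation}
By \eqref{tau}, $(z-1)^{-3/2}\tau$ is analytic and positive at $z=1$, and $\tau=z-\frac12\pi+O(z^{-1})$ is meromorphic at infinity. It follows that
\begin{equation}\label{zetaprime}
-z^{1/3}\zeta'(z)\ \text{ is a positive analytic function of } u=1/z \text{ on } 0\le u\le1 .
\end{equation}

Following \cite{Dunster}, we start from $E_1(\beta)=\frac1{24}\beta(5\beta^2-3)$ and $\alpha_1=\frac5{72}$, and define for $s\ge1$
\begin{align}
E_{s+1}(\beta)&=\tfrac12\beta^2(\beta^2-1)E_s'(\beta)+\tfrac12\int_0^\beta p^2(p^2-1)\sum_{j=1}^{s-1}E_j'(p)E_{s-j}'(p)\,dp,\label{E}\\
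\alpha_{s+1}&=\tfrac12(s+1)\alpha_s+\tfrac12\sum_{j=1}^{s-1}\alpha_j\alpha_{s-j}.\label{alpha}
\end{align}
By induction, $E_s(\beta)$ is $\beta^s$ times a real polynomial in $\beta^2$. Introduce the formal series
\[
A(z)=\sum_{j=0}^\infty\frac{A_j(z)}{\nu^{2j-1}},\qquad B(z)=\sum_{j=0}^\infty\frac{B_j(z)}{\nu^{2j-1}},
\]
in which $A_0=B_0=\xi$ and, for $j\ge1$,
\[
A_j=\frac{\alpha_{2j-1}}{(2j-1)\xi^{2j-1}},\qquad B_j=E_{2j-1}(\beta).
\]
In formal series $z$ and $\nu$ are independent, and substitution means Taylor expansion. There is a unique formal series $F$ with
\begin{equation}\label{F}
F(z)=z+\sum_{s=1}^\infty\frac{\hat z_s(z)}{\nu^{2s}},\qquad B(F(z))=A(z).
\end{equation}
Indeed, the coefficient of $\nu^{1-2s}$ in the second equation reads
\begin{equation}\label{rec}
\xi'\hat z_s=A_s-B_s-\sum_{j=0}^{s-1}\sum_{k\ge1}\frac{B_j^{(k)}}{k!}\sum\hat z_{s_1}\cdots\hat z_{s_k},
\end{equation}
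where the last sum is over $1\le s_1,\ldots,s_k\le s-1$ with $s_1+\cdots+s_k=s-j$.

These functions give exactly Dunster's coefficients. His first recursion \cite[Thm.~2.2]{Dunster} determines a series $\mathcal Z(z)=\zeta+\sum_{s\ge1}\Upsilon_s(z)\nu^{-2s}$ by equating powers of $\nu$ in
\begin{equation}\label{Z}
\nu\mathcal X+\sum_{j=1}^\infty\frac{\alpha_{2j-1}}{(2j-1)(\nu\mathcal X)^{2j-1}}=B(z),\qquad \mathcal X=\xi\,(\mathcal Z/\zeta)^{3/2}.
\end{equation}
(His $a_s$ is our $\alpha_s$, and his $d_{s,l}$ and $g_s$ are the coefficients of $\nu^{-2l}$ in $(\mathcal Z/\zeta)^{-3s-3/2}$ and of $\nu^{-2s-1}$ in the sum.) His second recursion \cite[Thm.~3.1]{Dunster} determines the $z_{m,s}$ by equating powers in $\mathcal Z(\sum_s z_{m,s}\nu^{-2s})=\zeta(z_{m,0})$. Substituting $\sum_s z_{m,s}\nu^{-2s}$ for $z$ in \eqref{Z} therefore turns $\mathcal X$ into $\xi(z_{m,0})$, and the left side into $A(z_{m,0})$. By the uniqueness of $F$,
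\begin{equation}\label{same}
z_{m,s}=\hat z_s(z_{m,0})\qquad(s\ge1).
\end{equation}

We next recall the Liouville transformation \cite[\S1.13(iv)]{DLMF}. For a change of variable $\phi$ and a function $q$, write
\[
\phi^*q=q(\phi)\,\phi'^2-\tfrac12\{\phi,z\},\qquad \{\phi,z\}=\Bigl(\frac{\phi''}{\phi'}\Bigr)'-\frac12\Bigl(\frac{\phi''}{\phi'}\Bigr)^2 .
\]
If $\phi$ is real with $\phi'\ne0$, then $W''=qW$ if and only if $w=|\phi'|^{-1/2}W(\phi)$ satisfies $w''=(\phi^*q)w$. Cayley's identity states that $(\phi\circ\chi)^*q=\chi^*(\phi^*q)$. Being a consequence of the chain rule, it also holds for formal series. Put
\[
q_B=\nu^2f-\frac1{4z^2},\qquad q_A=\nu^2f-\tfrac12\{\zeta,z\}.
\]
Then $z^{1/2}J_\nu(\nu z)$ satisfies $w''=q_Bw$, while $|\zeta'|^{-1/2}\Ai(\nu^{2/3}\zeta)$ and $|\zeta'|^{-1/2}\Bi(\nu^{2/3}\zeta)$ satisfy $w''=q_Aw$.

\begin{lemma}\label{lem1}
As formal series, $F^*q_B=q_A$.
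\end{lemma}

\begin{proof}
Let dots denote $d/d\xi$, so that $\dot\beta=-\beta^2(\beta^2-1)$ by \eqref{basic}. By \eqref{E} and \eqref{alpha}, each of the sequences $e_s=E_s(\beta)$ and $e_s=\alpha_s/(s\xi^s)$ satisfies
\[
2\dot e_{s+1}+\ddot e_s+\sum_{j=1}^{s-1}\dot e_j\dot e_{s-j}=0\qquad(s\ge1).
\]
Equivalently, $p=\nu+\sum_{s\ge1}\dot e_s\nu^{-s}$ satisfies $\dot p+p^2=\nu^2+2\dot e_1$. The part of $p$ that is odd in $\nu$ is $\dot P$, where $P=B$ or $P=A$ respectively. If $r$ is the even part, then
\[
\ddot P+2r\dot P=0,\qquad \dot P^2+\dot r+r^2=\nu^2+2\dot e_1 .
\]
Eliminating $r$ gives $\dot P^2-\frac12\{P,\xi\}=\nu^2+2\dot e_1$. In the variable $z$ this becomes
\[
P^*1=\nu^2f+2\dot e_1f-\tfrac12\{\xi,z\}.
\]
For $P=B$, the relations \eqref{basic} give $\xi''/\xi'=-\beta^2/z$ and
\[
2\dot e_1f=-\frac{(\beta^2-1)(5\beta^2-1)}{4z^2},\qquad \{\xi,z\}=\frac{6\beta^2-5\beta^4}{2z^2},
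\]
so $B^*1=q_B$. For $P=A$ we have
\[
2\dot e_1f=-\frac{5\zeta'^2}{16\zeta^2},\qquad \{\xi,z\}=\{\zeta,z\}-\frac{5\zeta'^2}{8\zeta^2},
\]
so $A^*1=q_A$. Hence $F^*q_B=(B\circ F)^*1=A^*1=q_A$.
\end{proof}

The terms of \eqref{rec} are singular at the turning point $z=1$, but the identity just proved forces their singularities to cancel.

\begin{lemma}\label{lem2}
For each $s\ge1$ we have $\hat z_s(z)=z^{1-2s}\varphi_s(1/z)$, where $\varphi_s$ is real and analytic on the closed interval $[0,1]$.
\end{lemma}

\begin{proof}
On $(1,\infty)$ all the $A_j$ and $B_j$ are analytic and purely imaginary, and $\xi'\ne0$. So \eqref{rec} shows that $\hat z_s$ is real and analytic there.

At infinity, $A_j$ and $B_j$ are meromorphic and $O(z^{1-2j})$. Thus $B_j^{(k)}=O(z^{1-2j-k})$, and also $\xi'\to-i$. By induction in \eqref{rec}, $\hat z_s$ is meromorphic at infinity and is $O(z^{1-2s})$.

At $z=1$, each $A_j$ and each $B_j^{(k)}$, including $\xi'$, is $(z-1)^{1/2}$ times a meromorphic function. By \eqref{rec} again, $\hat z_s$ is meromorphic there. Suppose that $\hat z_1,\ldots,\hat z_{s-1}$ are analytic at $z=1$. The coefficient of $\nu^{2-2s}$ in Lemma~\ref{lem1} expresses
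\begin{equation}\label{transport}
2f\hat z_s'+f'\hat z_s
\end{equation}
as a polynomial in these functions and their derivatives, with coefficients analytic at $z=1$. Hence \eqref{transport} is analytic at $z=1$. If $\hat z_s\sim b(z-1)^{-k}$ with $b\neq0$ and $k\ge1$, then \eqref{transport} would be asymptotic to $(1-2k)f'(1)b(z-1)^{-k}$, because $f$ has a simple zero at $1$. So $\hat z_s$ has no pole.
\end{proof}

We now truncate. Fix $N\ge1$ and let
\[
F_N(z)=z+\sum_{s=1}^{N-1}\frac{\hat z_s(z)}{\nu^{2s}},\qquad R=F_N^*q_B-q_A .
\]
From here on $\nu$ is a positive number, and $c$, $C$, $K$, $L$ denote positive constants that depend only on $N$.

\begin{lemma}\label{lem3}
There are $L$ and $C$ such that, whenever $z\ge1$ and $\nu z\ge L$,
\[
\tfrac12\le F_N/z\le2,\qquad \tfrac12\le F_N'\le2,\qquad |R|\le C\nu^2(\nu z)^{-2N}.
\]
\end{lemma}

\begin{proof}
Use the variables $u=1/z$ and $h=(\nu z)^{-2}$, in which $z\,d/dz=-u\partial_u-2h\partial_h$. By Lemma~\ref{lem2},
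\[
G:=F_N/z=1+\sum_{s=1}^{N-1}\varphi_s(u)h^s .
\]
So $G$, $F_N'$, $zF_N''$ and $z^2F_N'''$ are polynomials in $h$ with coefficients analytic on $0\le u\le1$, and the first two equal $1$ at $h=0$. Choose $L$ so that these two lie in $[\frac12,2]$ on the rectangle $0\le u\le1$, $0\le h\le L^{-2}$. By \eqref{zetaprime}, $z^2\{\zeta,z\}$ is analytic on $0\le u\le1$. Therefore
\[
\frac{R}{\nu^2}=\Bigl(\frac{u^2}{G^2}-1\Bigr)F_N'^2+1-u^2-h\Bigl(\frac{F_N'^2}{4G^2}+\frac{z^2}2\{F_N,z\}-\frac{z^2}2\{\zeta,z\}\Bigr)
\]
is an analytic function of $(u,h)$ on this compact rectangle. For fixed $z>1$, its Taylor coefficients in $h=u^2\nu^{-2}$ of order less than $N$ vanish by Lemma~\ref{lem1}, since $F_N$ and $F$ agree through the term in $\nu^{2-2N}$. By continuity they vanish for all $0\le u\le1$. Taylor's theorem now gives $|R/\nu^2|\le Ch^N$.
\end{proof}

\section{Zeros of Bessel functions}\label{sec3}

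We use the modulus and phase of the Airy functions \cite[\S\S9.8 and 9.9]{DLMF}. For $t\le0$ one has $\Ai(t)=M(t)\sin\theta(t)$ and $\Bi(t)=M(t)\cos\theta(t)$, where $M$ is positive and bounded, and
\begin{equation}\label{airy}
\theta'=-\frac1{\pi M^2},\qquad \theta(\am)=m\pi,\qquad \theta(t)=\tfrac23(-t)^{3/2}+\tfrac14\pi+o(1)\quad(t\to-\infty).
\end{equation}
Let $I$ be the half-line on which $z\ge1$ and $\nu z\ge L$, and set $\Theta(z)=\theta(\nu^{2/3}\zeta(z))$. By \eqref{zm0}, \eqref{zetaprime} and the boundedness of $M$,
\begin{equation}\label{Theta}
\Theta(z_{m,0})=m\pi,\qquad \Theta'(z)\ge c\,\nu(\nu z)^{-1/3}\quad(z\ge1).
\end{equation}
The functions $\Theta'^{-1/2}\sin\Theta$ and $\Theta'^{-1/2}\cos\Theta$ are constant multiples of the two solutions of $w''=q_Aw$ given before Lemma~\ref{lem1}. They also solve $w''=(\Theta^*(-1))w$ and have no common zero, so $\Theta^*(-1)=q_A$.

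\begin{lemma}\label{lem4}
For each $\nu>0$ there is a continuous function $\psi$ on $I$ such that $\psi(z)=m\pi$, with $m\geq1$ an integer, implies $\nu F_N(z)=j_{\nu,m}$, and
\begin{equation}\label{phase}
|\psi(z)-\Theta(z)|\le C(\nu z)^{4/3-2N}\qquad(z\in I).
\end{equation}
\end{lemma}

\begin{proof}
On $I$ the function $w=(F_N/F_N')^{1/2}J_\nu(\nu F_N)$ satisfies $w''=(q_A+R)w$. Write $w=\Theta'^{-1/2}U(\Theta)$. Since $\Theta^*(-1)=q_A$, we obtain
\[
d^2U/d\Theta^2=(-1+R/\Theta'^2)\,U .
\]
Choose a continuous angle $\psi$ with $U=\rho\sin\psi$ and $dU/d\Theta=\rho\cos\psi$, where $\rho$ does not vanish. As a function of $z$ it satisfies
\begin{equation}\label{pruefer}
\psi'=\Theta'-\frac{R}{\Theta'}\sin^2\psi .
\end{equation}

The map $F_N$ is increasing and unbounded on $I$. So the zeros of $w$ in $I$ are points $y_k$, indexed by all $k$ from some value on, with $\nu F_N(y_k)=j_{\nu,k}$. They are exactly the points where $\psi\in\pi\mathbb Z$. At such points $\psi'=\Theta'>0$, so $\psi$ increases by $\pi$ from each zero to the next. After adding a multiple of $\pi$ to $\psi$, we have $\psi(y_k)=k\pi$ for every such $k$. This gives the first assertion.

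Keeping $\nu$ fixed, let $z\to\infty$. Then $F_N(z)=z+o(1)$ by Lemma~\ref{lem2}, and $\Theta(z)=\nu z-\frac12\nu\pi+\frac14\pi+o(1)$ by \eqref{tau} and \eqref{airy}. Thus \eqref{mcmahon} gives $\Theta(y_k)=k\pi+o(1)$, that is, $\psi(y_k)-\Theta(y_k)\to0$ as $k\to\infty$. Integrate \eqref{pruefer} from $z$ to $y_k$ and let $k\to\infty$. By Lemma~\ref{lem3} and \eqref{Theta},
\[
|\psi(z)-\Theta(z)|\le\int_z^\infty\frac{|R(t)|}{\Theta'(t)}\,dt\le C\int_z^\infty\nu(\nu t)^{1/3-2N}\,dt ,
\]
which proves \eqref{phase}. The limit at fixed $\nu$ served only to identify a constant of integration as zero, so $C$ is independent of $\nu$.
\end{proof}

The natural large parameter is $x_m=\nu z_{m,0}$. As $\tau(z)<z-1$ for $z>1$, and $\mathrm a_1=-2.338\ldots$, we have
\begin{equation}\label{xm}
x_m-\nu>\nu\tau(z_{m,0})=\tfrac23|\am|^{3/2}>2 .
\end{equation}
By \eqref{airy}, $\frac23|\am|^{3/2}\sim m\pi$, so $x_m$ exceeds a fixed positive multiple of $\nu+m$. We can now prove the expansion, with a remainder estimate that also covers large $m$.

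\begin{theorem}\label{main}
Let $z_{m,0}$ be given by \eqref{zm0}, and let $z_{m,s}$ $(s\ge1)$ be the coefficients of \cite[Thm.~3.1]{Dunster}, equivalently those given by \eqref{rec} and \eqref{same}. For each $N\ge1$ there are constants $C_N$ and $L_N$ such that $|z_{m,N}|\le C_Nz_{m,0}^{1-2N}$, and
\begin{equation}\label{final}
\Bigl|\,j_{\nu,m}-\nu\sum_{s=0}^{N-1}\frac{z_{m,s}}{\nu^{2s}}\Bigr|\le\frac{C_N}{(\nu z_{m,0})^{2N-1}}
\end{equation}
for all $\nu>0$ and $m\ge1$ with $\nu z_{m,0}\ge L_N$. In particular, \eqref{expansion} holds as $\nu\to\infty$ uniformly for $m=1,2,3,\ldots$, and the remainder is $O((\nu+m)^{1-2N})$ as $\nu+m\to\infty$.
\end{theorem}

\begin{proof}
The bound on the coefficients is contained in Lemma~\ref{lem2}. Put $\varepsilon=Kx_m^{5/3-2N}$ and $z_\pm=z_{m,0}\pm\varepsilon/\nu$, with $K$ to be chosen. When $x_m$ is large enough we have $\varepsilon\le1$ and $x_m\ge L+1$. Then \eqref{xm} shows that $[z_-,z_+]\subset I$ and that $\frac12x_m\le\nu z\le2x_m$ on this interval. By \eqref{Theta} and \eqref{phase},
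\[
\pm\{\psi(z_\pm)-m\pi\}\ge c\,\varepsilon\,(2x_m)^{-1/3}-C(\tfrac12x_m)^{4/3-2N}
=\bigl(2^{-1/3}cK-2^{2N-4/3}C\bigr)x_m^{4/3-2N}.
\]
Choose $K$ to make the last bracket positive. Then $\psi(y)=m\pi$ for some $y\in(z_-,z_+)$, and $\nu F_N(y)=j_{\nu,m}$ by Lemma~\ref{lem4}. Since $0<F_N'\le2$,
\[
|j_{\nu,m}-\nu F_N(z_{m,0})|\le2\varepsilon=2Kx_m^{5/3-2N}.
\]
Apply this with $N+1$ in place of $N$. The error is then $O(x_m^{-1/3-2N})$, and the additional term is
\[
\nu F_{N+1}(z_{m,0})-\nu F_N(z_{m,0})=\varphi_N(1/z_{m,0})\,x_m^{1-2N}=O(x_m^{1-2N}).
\]
This proves \eqref{final}. The remaining assertions follow from \eqref{xm}.
\end{proof}

Finally, \eqref{rec} yields the coefficients in a single recursion, without the intermediate functions $\Upsilon_s$. By \eqref{basic}, each $\hat z_s$ is a rational function of $z$, $\beta$ and $\xi$ that is unchanged when $\beta$ and $\xi$ both change sign. With $\sigma=\{\zeta/(1-z^2)\}^{1/2}$ we have $\beta^2=\sigma^2/\zeta$ and $\beta/\xi=3\sigma/(2\zeta^2)$. Hence $\hat z_s$ is rational in $z$, $\zeta$ and $\sigma$, as found in \cite{Dunster}. For example,
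\[
\hat z_1=\frac{A_1-B_1}{\xi'}=z\beta\Bigl\{\frac{\beta(5\beta^2-3)}{24}-\frac5{72\xi}\Bigr\}=\frac{z\sigma}{48\zeta^2}\bigl(10\sigma^3-6\sigma\zeta-5\bigr),
\]
in agreement with the formula for $z_{m,1}$ given there.

\end{document}
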